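\documentclass[12pt,leqno]{article}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Cross-union families and a colouring of Katona's circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frankl proved that $r$ non-empty cross-union families of $k$-subsets of an
$n$-set have at most $r\binom{n-1}{k}$ members altogether, provided that
$\frac{n}{r-1}\le k\le\frac{r-1}{r}n$. We give a short proof for the whole
range. It consists of Katona's averaging and two applications of the pigeonhole
principle, and it needs no shadows, shifting or induction. The same argument
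yields Frankl's $s$-wise version of a theorem of Hilton.
\end{abstract}

\section{Introduction}
\label{sec:1}

Here is a well-known exercise. Take $r$ families of $k$-subsets of a set of
$n=rk$ elements, and assume that their average size exceeds $\binom{n-1}{k}$.
Show that the set can be covered by picking one member from each family.

To solve it, cut the set at random into $r$ blocks of size $k$ and offer the
$i$-th block to the $i$-th family. The expected number of blocks that are refused
is less than $rk/n=1$. So for some choice of blocks nothing is refused.

When $rk>n$ this count allows some refusals, and a further idea is required.
Among the results of Frankl's paper \cite{F21} on Katona's circle, the principal
new theorem on families of $k$-sets (Theorem~10.2 there) deals with this
situation. Our aim is to prove it by an argument not much longer than the one
above. We shall make $rk$ offers at once, no two of which propose the same set to
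the same family, and one of them will be accepted in full.

First we set up the notation and the circle. Write $[n]=\{1,\dots,n\}$, and let
$\binom{[n]}{k}$ be the family of its $k$-subsets. Throughout, $1\le k<n$.

\begin{definition}
\label{def:arc}
Place the elements of $[n]$ around a circle and number their positions
$0,1,\dots,n-1$. For $0\le x<n$ the \emph{arc} $A_x$ is the set of elements in
positions $x,x+1,\dots,x+k-1$, read modulo $n$. The family of these $n$ arcs is
denoted by $\mathcal A(n,k)$.
\end{definition}

\begin{lemma}[Katona's averaging \cite{K}]
\label{lem:avg}
For any $\mathcal F_1,\dots,\mathcal F_r\subset\binom{[n]}{k}$ the elements can be
placed so that
\begin{equation}
\label{eq:avg}
\sum_{1\le i\le r}|\mathcal F_i\cap\mathcal A(n,k)|\ \ge\
n\sum_{1\le i\le r}|\mathcal F_i|\Big/\binom nk .
\end{equation}
\end{lemma}

\begin{proof}
For a uniformly random placement each of the $n$ arcs is a uniformly random
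$k$-set. Hence the right side is the expected value of the left side.
\end{proof}

\section{Non-empty cross-union families}
\label{sec:2}

\begin{definition}
The families $\mathcal F_1,\dots,\mathcal F_r\subset\binom{[n]}{k}$ are
\emph{cross-union} if there are no $F_1\in\mathcal F_1,\dots,F_r\in\mathcal F_r$
with $F_1\cup\dots\cup F_r=[n]$.
\end{definition}

The basic example is $\mathcal F_1=\dots=\mathcal F_r=\binom{[n-1]}{k}$. Frankl and
Tokushige \cite{FT} showed that it maximizes the product of the sizes whenever
$rk\ge n$. For the sum the following holds.

\begin{theorem}[Frankl {\cite[Theorem 10.2]{F21}}]
\label{th:main}
Let $n,k,r$ be positive integers with $r\ge3$ and
\begin{equation}
\label{eq:range}
\frac{n}{r-1}\le k\le\frac{r-1}{r}\,n .
\end{equation}
If $\mathcal F_1,\dots,\mathcal F_r\subset\binom{[n]}{k}$ are non-empty and
cross-union, then
\begin{equation}
\label{eq:main}
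\sum_{1\le i\le r}|\mathcal F_i|\le r\binom{n-1}{k}.
\end{equation}
\end{theorem}

The proof in \cite{F21} has three stages. The first is a Kruskal--Katona theorem
for arcs. The second is an inequality for cross-union families of arcs of unequal
lengths, derived from it by induction on the total length. The third is a case
analysis according to the number of families that contain an arc and the value of
$\lceil n/k\rceil$.

We replace all three by the next proposition. Let us call a cover of $[n]$
\emph{rainbow} if its sets can be taken from distinct families. Not every family
has to be used.

\begin{proposition}[Circular version]
\label{prop:circle}
Assume \eqref{eq:range}, and let
$\mathcal G_1,\dots,\mathcal G_r\subset\mathcal A(n,k)$ satisfy
$|\mathcal G_1|+\dots+|\mathcal G_r|>r(n-k)$. Then there is a rainbow cover.
\end{proposition}

\begin{proof}
Among the $rn$ pairs $(i,x)$ with $1\le i\le r$ and $0\le x<n$, call those with
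$A_x\notin\mathcal G_i$ \emph{holes}. There are fewer than $rk$ holes. So some arc
is missing from only $b<rk/n$ families. Rotate the circle to make this arc $A_0$.

Give the pair $(i,x)$ the colour
\[
x+ik\pmod{rk}.
\]
There are $rk$ colours, so some colour $c$ contains no hole. A position $x$ occurs
in a pair of colour $c$ exactly when $x\equiv c\pmod k$. No index $i$ occurs in two
pairs of colour $c$, because $n\le rk$. Thus, listing the positions congruent to
$c$ modulo $k$, we obtain arcs
\begin{equation}
\label{eq:chain}
A_j,\ A_{j+k},\ \dots,\ A_{j+(a-1)k}\qquad (0\le j<k,\quad j+ak\ge n)
\end{equation}
that belong to $a$ distinct families.

These arcs lie end to end. If $ak\ge n$, they form a rainbow cover. If $ak<n$, they
still cover the positions $j,\dots,n-1$, and $A_0$ covers the rest. It is then
enough to show $a+b<r$, for this leaves a family that is unused and contains $A_0$.
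By \eqref{eq:range},
\[
a<\frac nk\le r-1,\qquad b<\frac{rk}{n}\le r-1,\qquad\text{and so}\qquad ab<r .
\]
If one of the integers $a,b$ is at most $1$, then $a+b\le1+(r-2)<r$. Otherwise
$a+b\le ab<r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose that \eqref{eq:main} fails. Since $n\binom{n-1}{k}\big/\binom nk=n-k$,
Lemma~\ref{lem:avg} gives a circle on which the families
$\mathcal G_i=\mathcal F_i\cap\mathcal A(n,k)$ have more than $r(n-k)$ members in
total. Take a rainbow cover from Proposition~\ref{prop:circle}, and add an arbitrary
member of each unused $\mathcal F_i$. This contradicts the cross-union property.
\end{proof}

\begin{example}
For $n=5$, $k=2$, $r=4$ the colouring is as follows.
\[
\begin{array}{c|ccccc}
 &A_0&A_1&A_2&A_3&A_4\\ \hline
\mathcal G_1&2&3&4&5&6\\
\mathcal G_2&4&5&6&7&0\\
\mathcal G_3&6&7&0&1&2\\
\mathcal G_4&0&1&2&3&4
\end{array}
\]
Each even colour is a cover by itself. Each odd colour uses two families and needs
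the help of $A_0$. As $b<8/5$, one of the other two families supplies it.
\end{example}

We should say where the ingredients come from. Sorting arcs into residue classes
modulo $k$, and letting one fixed arc complete the short classes, is the idea of
Frankl's proof \cite{F76} of the $s$-wise Erd\H os--Ko--Rado Theorem, which concerns
a single family (see also the account in \cite{Kam}). What we add is the colouring
modulo $rk$, which handles all $r$ families together, and the choice of $A_0$, which
reduces the remainder of the proof to $a+b<r$.

\section{The $s$-wise version of Hilton's theorem}
\label{sec:3}

Hilton \cite{H} determined the largest total size of pairwise cross-intersecting
families of $k$-sets, empty families being allowed. Borg and Leader \cite{BL}
extended Katona's argument to treat pairwise problems of this kind. Frankl
generalized Hilton's theorem from pairs to $s$-tuples. We state his result for the
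complements; Hilton's theorem is the case $s=2$.

\begin{theorem}[Frankl {\cite[Theorem 7.3]{F21}}]
\label{th:hilton}
Let $r\ge s\ge2$ and $k<n\le sk$. If every $s$ of the families
$\mathcal F_1,\dots,\mathcal F_r\subset\binom{[n]}{k}$ are cross-union, then
\begin{equation}
\label{eq:hilton}
\sum_{1\le i\le r}|\mathcal F_i|\le
\max\left\{(s-1)\binom nk,\ r\binom{n-1}{k}\right\}.
\end{equation}
\end{theorem}

In \cite{F21} the families are first made nested, and then the inequality for arcs
of unequal lengths is applied. The colouring makes both steps unnecessary.

\begin{proof}
Suppose that \eqref{eq:hilton} fails. By Lemma~\ref{lem:avg} there is a circle on
which the families $\mathcal G_i=\mathcal F_i\cap\mathcal A(n,k)$ satisfy
\[
|\mathcal G_1|+\dots+|\mathcal G_r|>\max\{(s-1)n,\ r(n-k)\}.
\]
By the first bound some arc lies in at least $s$ families; rotate to make it $A_0$.
By the second there are fewer than $rk$ holes. As $n\le rk$, the colouring again
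produces the arcs \eqref{eq:chain} in $a$ distinct families.

From $(a-1)k<n\le sk$ we get $a\le s$. If $ak\ge n$, these arcs cover $[n]$. If
$ak<n$, then $a<s$, and we complete the cover by taking $A_0$ from an unused family.
In both cases we have a rainbow cover with at most $s$ sets. Adding $A_0$ from
further unused families, we may bring the number of families to exactly $s$. These
$s$ families are not cross-union, a contradiction.
\end{proof}

Taking $r$ copies of one family, with $r$ large, gives the theorem of \cite{F76}: if
$k<n\le sk$ and no $s$ members of $\mathcal F\subset\binom{[n]}{k}$ (repetitions
allowed) cover $[n]$, then $|\mathcal F|\le\binom{n-1}{k}$. For $s=2$ this is the
Erd\H os--Ko--Rado Theorem \cite{EKR} applied to the complements.

\section{Concluding remarks}
\label{sec:4}

The two halves of \eqref{eq:range} play symmetric roles in the proof. One bounds
$a$, the number of families already used. The other bounds $b$, the number of
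families that miss $A_0$. For $rk>n$ neither half can be dropped from
Proposition~\ref{prop:circle}. If $k>\frac{r-1}{r}n$, let one family be
$\mathcal A(n,k)$ and the others empty. If $\frac nr<k<\frac{n}{r-1}$, let $r-1$
families be $\mathcal A(n,k)$ and the last one empty. In both examples there are
more than $r(n-k)$ members and no rainbow cover.

For $\frac nr<k<\frac n{r-1}$, Cambie, Kim, Liu and Tran \cite{CKLT} settled a
conjecture of Frankl by proving \eqref{eq:main} for non-empty cross-union families
when $n=(r-1)k+\ell$, $1\le\ell\le k$ and $r-1\ge4\ell$. Their proof uses shifting
and the Kruskal--Katona Theorem. That result lies outside the range
\eqref{eq:range}, and the second example shows that it cannot be obtained by
bounding each circle separately as we did here.

\end{document}
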